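\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cpk}{\mathbb{CP}^2}
\newcommand{\cpkk}{\overline{\mathbb{CP}^2}}
\newcommand{\cphat}{\cpk\#6\cpkk}

\begin{document}

\title{An exotic $\cphat$ from two ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that $\cphat$ has an exotic smooth structure, by
gluing two blow-ups of $T^2\times S^2$ along a surface of genus $2$.
\end{abstract}

\maketitle

\section{Introduction}

The first closed, simply connected exotic 4--manifold was found by playing
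Donaldson's invariants \cite{D} against Freedman's topological classification
\cite{Fr}. It is homeomorphic to the complex projective plane blown up nine
times. The number of blow-ups was lowered to eight by Kotschick \cite{Ko}, to
seven by J.~Park \cite{P}, and to six by Stipsicz and Szab\'o \cite{SS}. This
note gives a short proof of the last result.

\begin{thm}[Stipsicz--Szab\'o]\label{t:main}
The topological 4--manifold $\cphat$ carries a smooth structure which is not
diffeomorphic to the standard one.
\end{thm}

Our example $X$ is a single symplectic sum, of $(T^2\times S^2)\#3\cpkk$ and
$(T^2\times S^2)\#2\cpkk$, along explicit surfaces of genus 2. We build it in
Section~\ref{s:top}. Both summands have fundamental group $\Z^2$, and the
computation of $\pi_1(X)$ comes down to the equations $2a=b=3a$. Freedman's
theorem then gives the homeomorphism type. In Section~\ref{s:sw} Taubes'
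nonvanishing theorem, applied with the help of a parallel copy of the gluing
surface, shows that $X$ has no metric of positive scalar curvature. This
finishes the proof. Section~\ref{s:min} is a supplement, showing that $X$ is a
minimal symplectic manifold, as are the examples of \cite{SS}.

The original proof finds a chain of eleven spheres in $\cpk\#17\cpkk$ with the
help of a special elliptic fibration. It replaces the chain by a rational
homology ball, and follows the Seiberg--Witten invariants through this
operation by gluing and wall--crossing formulas. Later proofs use symplectic
sums and Luttinger surgeries. Akhmedov and B.\,D.~Park \cite{AP} treat $\cphat$
in this way, and one can also blow up a smaller example, such as those of
\cite{ABP,BKi,FPS,LP}. The shortest such route that we know goes through the
exotic $\cpk\#5\cpkk$ of Akhmedov, Baykur and Park \cite[Section~3.3]{ABP}. Its
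two pieces are obtained from $T^4$ by Luttinger surgeries and blow-ups, and
have nonabelian fundamental groups. Simple connectivity is then deduced from a
presentation on eight generators. The proof below needs no rational blow-down,
torus surgery or fibered knot, and it computes only with abelian groups.

Sums of blown-up copies of $T^2\times S^2$ are known to give exotic structures
on $\cpk\#n\cpkk$ for $n=7,8,9$; see \cite[Section~3.1]{ABP} and \cite{BKo}.
The work closest to ours is that of Baykur, Stipsicz and Szab\'o
\cite[Section~2]{BSS}, who reach $n=7$ by gluing two copies of the block
called $W_2$ below. We take this block from them, together with the reduction
of the fundamental group to homology. The block is made from a braided torus
with two strands. Braided symplectic tori appear in \cite{FS}, and their use in
building genus 2 surfaces goes back to \cite{AP}. What we add is the block
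$W_3$, where a third strand saves one blow-up, and a gluing of $W_2$ to $W_3$
which kills the fundamental group. The argument of Section~\ref{s:sw} is a
standard one for symplectic manifolds with $b_2^+=1$, cf \cite{LL,Liu,OO}.

\section{The topological construction}\label{s:top}

Write $T^2=S^1\times S^1$ with $S^1\subset\C$ the unit circle, and
$S^2=\C\cup\{\infty\}$. Give $T^2\times S^2$ the sum $\omega$ of the standard
area forms of its factors. The two circle factors give a basis $a,b$ of
$\pi_1(T^2\times S^2)=H_1(T^2\times S^2;\Z)\cong\Z^2$. Blowing up does not
change this group.

\subsection{Two surfaces of genus 2}

We use two standard local operations, see \cite{G,MS}. Suppose that in a
Darboux ball in $\C^2$ a symplectic surface is the union of the coordinate
axes, $\{z_1z_2=0\}$.
\begin{itemize}
\item To \emph{smooth} the double point, replace this set by
$\{z_1z_2=\delta\rho\}$, where $\rho$ is a bump function equal to $1$ near the
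origin and $\delta>0$ is small. The result is holomorphic near the origin and
$C^1$--close to the axes elsewhere, so it is symplectic. Two disks have been
replaced by an annulus, and the homology class is unchanged.
\item To \emph{blow up} the double point, take the complex blow-up of the
origin, with a K\"ahler form that is standard near the boundary of the ball.
The proper transforms of the axes are disjoint and symplectic, and each meets
the exceptional sphere transversely in one point. The same applies at a smooth
point of the surface, where there is only one axis.
\end{itemize}

\begin{prop}\label{p:blocks}
For $k=2,3$ the manifold $W_k=(T^2\times S^2)\#(5-k)\cpkk$ has a symplectic form
and a connected symplectic surface $G_k$, of genus $2$ and self--intersection
$0$, with the following properties.
\begin{enumerate}
\item $H_1(G_k;\Z)$ has a symplectic basis $x,y,u,v$ (with
$x\cdot y=u\cdot v=1$) on which the map
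$i_k\colon H_1(G_k;\Z)\to\pi_1(W_k)=\Z^2$ induced by inclusion is
\[
i_k(x)=a,\qquad i_k(y)=b,\qquad i_k(u)=ka,\qquad i_k(v)=b.
\]
\item The meridian of $G_2$ is nullhomotopic in $W_2-G_2$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a smooth map $h\colon S^1\to S^1$ which is constant near each $k$th
root of unity and satisfies $|h(z)-z|<\frac12$. In $T^2\times S^2$ consider
\[
S=\{(1,1)\}\times S^2,\qquad T_0=T^2\times\{0\},\qquad
B_k=\{(z^k,w,h(z))\mid (z,w)\in T^2\}.
\]
If $z\ne z'$ and $z^k=(z')^k$, then $|z-z'|\ge\sqrt3$, so $h(z)\neq h(z')$.
Thus the parametrization of $B_k$ is injective. Since $h$ depends on one real
variable, the parametrization pulls $\omega$ back to $k$ times the area form of
$T^2$. So $B_k$ is an embedded symplectic torus, and it is disjoint from $T_0$.
The sphere $S$ meets $T_0$ in one point and $B_k$ in $k$ points. Near each of
these points the torus has constant $S^2$--coordinate, so the two surfaces are
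the coordinate axes of a product Darboux chart. Put $s=[S]$ and $t=[T_0]$.
From $[B_k]\cdot s=k$ and $[B_k]\cdot t=0$ we get $[B_k]=kt$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.75]
\draw (0,0.2)--(0,3.6) node[above]{$S$};
\draw (-1,3)--(2.4,3) node[right]{$T_0$};
\draw (-1,2)--(2.4,2) node[right]{$B_2$};
\draw (-1,1.3)--(2.4,1.3) node[right]{$B_2$};
\fill (0,3) circle (3.5pt);
\fill (0,2) circle (3.5pt);
\draw[fill=white] (0,1.3) circle (3.5pt);
\draw[fill=white] (0.9,3) circle (3.5pt);
\draw[fill=white] (1.7,3) circle (3.5pt);
\begin{scope}[xshift=7cm]
\draw (0,0.2)--(0,3.6) node[above]{$S$};
\draw (-1,3)--(2.4,3) node[right]{$T_0$};
\draw (-1,2)--(2.4,2) node[right]{$B_3$};
\draw (-1,1.3)--(2.4,1.3) node[right]{$B_3$};
\draw (-1,0.6)--(2.4,0.6) node[right]{$B_3$};
\fill (0,3) circle (3.5pt);
\fill (0,2) circle (3.5pt);
\draw[fill=white] (0,1.3) circle (3.5pt);
\draw[fill=white] (0,0.6) circle (3.5pt);
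\end{scope}
\end{tikzpicture}
\caption{The two configurations near $S$. Black points are smoothed and white
points are blown up.}
\label{f:conf}
\end{figure}

Smooth the point $S\cap T_0$ and one point of $S\cap B_k$, and blow up the
other $k-1$ points of $S\cap B_k$. When $k=2$, also blow up two further points
of $T_0$; see Figure~\ref{f:conf}. This makes $5-k$ blow-ups in both cases. The
resulting embedded symplectic surface $G_k$ is the connected sum
$T_0\#S\#B_k$, so it has genus 2. Writing $e_i$ for the exceptional classes,
we have
\begin{equation}\label{e:classes}
[G_2]=3t+s-2e_1-e_2-e_3,\qquad [G_3]=4t+s-2e_1-2e_2 .
\end{equation}
The squares of these classes are $6-4-1-1=0$ and $8-4-4=0$.

For (1), let $x,y$ be the coordinate circles of $T_0$, and let $u,v$ be the
$z$-- and $w$--circles of $B_k$, all chosen away from the modified points. They
project to $a,b,ka,b$ in $T^2$. For (2), note that the last exceptional sphere
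of $W_2$ meets $G_2$ transversely in a single point. Removing a small disk
around this point from the sphere leaves a disk in $W_2-G_2$ bounded by a
meridian.
\end{proof}

\subsection{The symplectic sum}

Choose an orientation preserving diffeomorphism $f\colon G_2\to G_3$ which acts
on the bases of Proposition~\ref{p:blocks} by
\begin{equation}\label{e:f}
x\mapsto x,\qquad y\mapsto y,\qquad u\mapsto v,\qquad v\mapsto 2v-u .
\end{equation}
It exists because this map preserves the intersection form. We now form
Gompf's symplectic sum \cite{G}, which is quite explicit for trivial normal
bundles. Rescale the form on $W_3$ so that $G_2$ and $G_3$ have equal areas. By
Moser's theorem we can isotope $f$ to be area preserving. By the symplectic
neighborhood theorem, for small $\epsilon$ each $G_k$ has a neighborhood
$G_k\times\{re^{i\theta}\mid r<\epsilon\}$ with the product form.

\begin{defn}\label{d:X}
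Let $X$ be the union of $W_2-G_2$ and $W_3-G_3$, with the punctured
neighborhoods identified by
\[
(p,re^{i\theta})\longmapsto
\bigl(f(p),\sqrt{\epsilon^2-r^2}\,e^{-i\theta}\bigr),\qquad 0<r<\epsilon .
\]
\end{defn}

The identification preserves the product forms, so $X$ is a closed symplectic
4--manifold. It is the union of the compact manifolds
$N_k=W_k-(G_k\times\{r<\epsilon/\sqrt2\})$, $k=2,3$, along their common
boundary $G_2\times S^1$. A slice $G=G_2\times\{\mathrm{pt}\}$ of this boundary
is a symplectic surface in $X$ of genus 2 and self--intersection 0.

\begin{lem}\label{l:pi1}
The manifold $X$ is simply connected.
\end{lem}

\begin{proof}
Take the base point on $G$. The map $\pi_1(N_k)\to\pi_1(W_k)=\Z^2$ is onto, and
its kernel is normally generated by the meridian of $G_k$. The gluing
identifies the two meridians up to orientation, so both are trivial in $X$ by
Proposition~\ref{p:blocks}(2). Hence $\pi_1(N_k)\to\pi_1(X)$ factors through a
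homomorphism
\[
\phi_k\colon\Z^2\to\pi_1(X)\qquad(k=2,3).
\]
By Van Kampen's theorem the images of $\phi_2$ and $\phi_3$ generate
$\pi_1(X)$. A loop in $G$ lies in both $N_2$ and $N_3$, so
\[
\phi_2(i_2\gamma)=\phi_3(i_3f_*\gamma)\qquad
\text{for all }\gamma\in H_1(G_2;\Z).
\]
For $\gamma=x,y$ this says that $\phi_2$ and $\phi_3$ agree on $a$ and $b$.
They are therefore the same homomorphism, and it is onto. For $\gamma=u,v$ we
find, using \eqref{e:f}, that the relations
\[
2a=b\qquad\text{and}\qquad b=2b-3a
\]
hold in its image. Thus $2a=b=3a$, which gives $a=b=0$.
\end{proof}

\begin{thm}\label{t:homeo}
The manifold $X$ has $\chi(X)=9$ and $\sigma(X)=-5$, and it is homeomorphic to
$\cphat$.
\end{thm}

\begin{proof}
We have $\chi(W_k)=5-k$ and $\sigma(W_k)=k-5$. Hence
$\chi(X)=3+2-2\chi(G)=9$, and $\sigma(X)=-3-2=-5$ by Novikov additivity. With
Lemma~\ref{l:pi1} this gives $b_2^+(X)=1$ and $b_2^-(X)=6$. The intersection
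form is indefinite, and it is odd since its signature is not divisible by 8.
It is therefore $\langle1\rangle\oplus6\langle-1\rangle$. By Freedman's theorem
\cite{Fr}, closed, smooth, simply connected 4--manifolds with isomorphic
intersection forms are homeomorphic.
\end{proof}

\begin{rem}
With $k$ strands, blowing up the $k-1$ unsmoothed double points leaves a
surface of square $6-2k$. So three strands are exactly enough to reach square
zero with no further blow-ups. The cost is that both exceptional spheres of
$W_3$ meet $G_3$ twice, and neither provides a disk for its meridian. The disk
is supplied by $W_2$ instead, and $\pi_1(N_3)$ never has to be determined.
\end{rem}

\section{Seiberg--Witten invariants}\label{s:sw}

We first state the results from Seiberg--Witten theory that we use. Let
$(Z,\omega)$ be a closed, simply connected symplectic 4--manifold with
$b_2^+=1$. Put $c=c_1(Z,\omega)$, so that $c^2=2\chi(Z)+3\sigma(Z)$. The classes
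of positive square in $H^2(Z;\R)$ form two opposite open cones $\pm\mathcal C$,
labeled so that $[\omega]\in\mathcal C$. By the Cauchy--Schwarz inequality, a
class in $\mathcal C$ pairs positively with every nonzero class in the closure
$\overline{\mathcal C}$.

For a Riemannian metric $g$, let $\omega_g$ be the self--dual harmonic 2--form
with $[\omega_g]\in\mathcal C$ and $[\omega_g]^2=1$. Given a real self--dual
2--form $\eta$, consider the Seiberg--Witten equations
\[
D_A\Psi=0,\qquad F_A^+=q(\Psi)+i\eta
\]
for the canonical spin$^c$ structure of $\omega$. Here $q$ is the usual
quadratic map, and $A$ is a connection on the determinant line bundle, whose
first Chern class is $c$. Set
\[
\Delta(g,\eta)=2\pi\,c\cdot[\omega_g]+\int_Z\eta\wedge\omega_g .
\]
\begin{enumerate}
\item[(A)] If $\Delta(g,\eta)\ne0$, then no solution has $\Psi=0$. In this case
the Seiberg--Witten invariant is defined. It depends only on the sign of
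$\Delta(g,\eta)$, and it is zero if there are no solutions \cite{KM,M}.
\item[(B)] For $\Delta(g,\eta)<0$ the invariant is $\pm1$. This is Taubes'
theorem \cite{T1,T2}; for the case $b_2^+=1$ see also \cite{LL}. (Taubes'
perturbation is a fixed form minus a large positive multiple of $\omega$, so
it has $\Delta<0$.)
\item[(C)] If $g$ has positive scalar curvature and $\eta=0$, then every
solution has $\Psi=0$ \cite{W}.
\end{enumerate}

\begin{thm}\label{t:psc}
No Riemannian metric on $X$ has positive scalar curvature.
\end{thm}

\begin{proof}
Take $Z=X$. The surface $G$ has square zero and positive symplectic area, so
its Poincar\'e dual is a nonzero class in $\overline{\mathcal C}$. By
Theorem~\ref{t:homeo} and the adjunction formula,
\[
c^2=2\cdot9-3\cdot5=3>0,\qquad c([G])=\chi(G)+[G]^2=-2<0 .
\]
The first inequality puts $c$ in one of the cones $\pm\mathcal C$, and the
second shows that $c\in-\mathcal C$. Hence
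$\Delta(g,0)=2\pi\,c\cdot[\omega_g]<0$ for every metric $g$. By (A) and (B),
the equations for $(g,0)$ have a solution with $\Psi\neq0$. By (C), the scalar
curvature of $g$ is not everywhere positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The Fubini--Study metric has positive scalar curvature, and the existence of
such a metric is preserved by connected sums in dimensions at least three
\cite{GL}. So the standard $\cphat$ has one, and by Theorem~\ref{t:psc} it is
not diffeomorphic to $X$. By Theorem~\ref{t:homeo} the two manifolds are
homeomorphic.
\end{proof}

\section{Minimality}\label{s:min}

This section is not needed for Theorem~\ref{t:main}. It shows that, as with the
examples of \cite{SS}, our manifold is not the symplectic blow-up of a smaller
one.

\begin{prop}
The symplectic 4--manifold $X$ is minimal.
\end{prop}

\begin{proof}
By a theorem of Usher \cite{U}, a symplectic sum along surfaces of positive
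genus is minimal provided that neither summand is an $S^2$--bundle with the
surface as a section, and neither summand contains a symplectic sphere of
square $-1$ disjoint from the surface. Since $\sigma(W_k)\neq0$, the manifold
$W_k$ is not an $S^2$--bundle.

Let $E\subset W_k$ be a symplectic sphere of square $-1$. Its projection to
$T^2$ has degree zero, so $[E]$ is a combination of $s$ and the $e_i$. From
$[E]^2=-1$ we get $[E]=ms\pm e_i$ for some $m$ and $i$. The first Chern class
of $W_k$ takes the value $2$ on $s$, and the value $1$ on $e_i$ and on $[E]$.
It follows that $[E]=e_i$ or $[E]=s-e_i$. By \eqref{e:classes} we have
$[G_k]\cdot e_i\in\{1,2\}$ and $[G_k]\cdot s=k+1\geq3$. In both cases
$[G_k]\cdot[E]>0$, so $E$ meets $G_k$.
\end{proof}

\end{document}
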